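\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[hmargin=2.8cm, vmargin=3.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbbm{1}}
\DeclareMathOperator{\skel}{skel}

\title{The many-to-few lemma, one label at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the many-to-few lemma of Harris and Roberts. Once the labels of the $k$ particles are fixed, the lemma is a finite product of copies of one identity about the life of a single particle.
\end{abstract}

\section{Introduction}
Take a Yule process: there is one particle at time $0$, and each particle splits in two at rate $1$. Name the particles by words in the letters $1$ and $2$, the children of $u$ being $u1$ and $u2$, and write $N(t)$ for the set of those alive at time $t$. A word $u$ of length $n$ belongs to $N(t)$ when its line of descent has split exactly $n$ times, so
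\[\P(u\in N(t)) = e^{-t}\,\frac{t^n}{n!}.\]
Now hand the first particle a mark. Let the holder of the mark split at rate $2$, and pass the mark to one of its two children at random. If $\Q^1$ is the new law and $\psi_t$ is the holder at time $t$, then
\[\Q^1(\psi_t=u) = e^{-2t}\,\frac{(2t)^n}{n!}\cdot 2^{-n} = e^{-t}\,\P(u\in N(t)).\]
Summing over $u$ gives $\P[\sum_{u\in N(t)}f(u)] = e^t\,\Q^1[f(\psi_t)]$ for any $f\geq0$, which is a many-to-one formula.

For sums over pairs we use two marks, and let a particle holding $j$ marks split at rate $2^j$. Consider the pair formed by the children of the first particle. In the Yule process, they are born in $dr$ and are both alive at time $t$ with probability $e^{-r}e^{-2(t-r)}dr$. In the marked process, the probability that this happens, with the first mark on the first child and the second mark on the second, is
\[4e^{-4r}\cdot\tfrac14\cdot e^{-4(t-r)}\,dr = \big(e^{-3r}\,e^{-(t-r)}\,e^{-(t-r)}\big)\; e^{-r}e^{-2(t-r)}\,dr.\]
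Again the faster splitting is cancelled by the chance that the marks go the right way. What remains is one exponential factor for each of the three particles involved.

The many-to-few lemma of Harris and Roberts \cite{HR} is a formula of this kind for $k$-fold sums over a general branching Markov process. Their proof extends the one-spine scheme of Hardy and Harris \cite{HH}. It introduces an auxiliary measure under which the marks are passive, shows by induction on $k$ that a certain product is a martingale, changes measure, identifies the new dynamics by the argument of Chauvin and Rouault \cite{CR}, and computes the conditional law of the spines given the tree. Harris, Horton, Kyprianou and Powell \cite{HHKP} allow non-local branching. They keep the auxiliary measure and the martingale, and verify the change of measure by a calculation up to the first branching event followed by the Markov property. Formulas based on a different $k$-spine tree are given by Foutel-Rodier and Schertzer \cite{FRS} and by Schertzer and Tourniaire \cite{ST}.

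For one spine there is a more direct tradition. Lyons, Pemantle and Peres \cite{LPP} fix a Galton--Watson tree and one of its vertices, and compare the two probabilities. Curien \cite[Theorem 12.2]{Curien} compares densities for the Yule tree. Bansaye \cite{Bansaye} treats interacting populations by fixing the label of the spine and the whole sequence of branching events.

Our aim is to prove the general lemma in this direct way. The idea of fixing labels is borrowed from these works, and our Lemma \ref{one_life} is in substance the first-event calculation of \cite{HHKP} for local branching. The simplification comes from fixing the $k$ labels and nothing else. Their ancestors form a deterministic finite set, each member of which must carry a known number of marks. Multiplying the one-particle identity over this set already gives the formula. We need no auxiliary measure, no martingale built from the spines, no induction on $k$ and no conditional law of the spines, and the rest of the tree may even explode.

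\vspace{2mm}

Section \ref{setup} describes the model, Section \ref{statement} states the lemma, and Section \ref{examples} gives two examples. Section \ref{lives} writes the rules of the model as formulas. The proof is in Section \ref{proof_sec}. In Section \ref{change} we recover the change of measure of \cite{HR} as a consequence.

\section{Multiple spines}\label{setup}
We work with the model of \cite{HR}. Fix a time $t>0$, an integer $k\geq1$ and a point $x$ in a measurable space $J$. Let $\Pi$ be the law of a Markov process $(X(s), s\leq t)$ in $J$ started from $x$. For any of our measures, square brackets denote integration.

Under $\P_x$ there is initially one particle, at $x$. Particles move independently according to the Markov process. A particle at $y$ branches at rate $R(y)$, and is then replaced by $a$ children at $y$ with probability $\mu^{(y)}(a)$, for $a=0,1,2,\ldots$. As usual, branching at rate $R$ means that a particle born at time $s$ has, given its path, a death time with density $R(X(r))\exp(-\int_s^r R(X(q))dq)$, and outlives $t$ with probability $\exp(-\int_s^t R(X(q))dq)$.

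Write $N(t)$ for the set of particles alive at time $t$. A particle $v$ is born at time $\sigma_v$ and dies at time $\tau_v$, and we put $\tau_v(t)=\tau_v\wedge t$. Its path $X_v$ is extended back to time $0$ by following its ancestors. The history of the system up to time $t$ generates a $\sigma$-algebra $\F_t$.

\subsection{The measure $\Q^k_x$}
For $1\leq j\leq k$ put
\[m_j(y)=\sum_{a\geq0}a^j\mu^{(y)}(a),\qquad \mu^{(y)}_j(a)=\frac{a^j\mu^{(y)}(a)}{m_j(y)},\qquad \alpha_j(y)=(m_j(y)-1)R(y).\]
The moments must be finite for $\mu_j^{(y)}$ to make sense. Where $m_j(y)=0$, the law $\mu_j^{(y)}$ will never be used. Note that $m_j\leq m_k$.

Let $\zeta(X,s)$ be a functional of the path up to time $s$ which, under $\Pi$, is a non-negative martingale of mean one. It may depend on the whole past and it may vanish. Paths, transition laws and $\zeta$ are taken to be jointly measurable in all their arguments.

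Under $\Q^k_x$ the first particle holds marks $1,\ldots,k$, and the rules are these.
\begin{itemize}
\item An unmarked particle obeys the rules of $\P_x$.
\item A marked particle continues the path of its ancestors according to the tilted law $\zeta(X,t)\,\Pi(dX)$.
\item A particle at $y$ holding $j\geq1$ marks branches at rate $m_j(y)R(y)$, with offspring law $\mu_j^{(y)}$.
\item When it branches, its marks pass to independent, uniformly chosen children.
\end{itemize}
The line of descent followed by a mark is a \emph{spine}. Let $\psi_t=(\psi^1_t,\ldots,\psi^k_t)$ list the holders of the marks at time $t$. Let $\skel(t)$ be the set of particles that have held a mark by then, and $D(v)$ the number of marks held by $v$. The history of the marked system generates a $\sigma$-algebra $\F^k_t$.

\section{The many-to-few lemma}\label{statement}
The history of the marks can be read off from $\psi_t$, which takes countably many values. Freezing that value, we may write an $\F^k_t$-measurable random variable as
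\begin{equation}\label{Y}
Y=\sum_{u\in N(t)^k}Y(u)\,\ind_{\{\psi_t=u\}},
\end{equation}
where each $Y(u)$ is $\F_t$-measurable. In \cite{HR} the sum also has terms for marks whose holder has died childless, but these vanish under $\Q^k_x$ because $\mu_j^{(y)}(0)=0$. Should a mark change hands infinitely often before time $t$ (which the definition of a spine in \cite{HR} excludes), the sum is zero, and so by convention is the integrand on the right of (\ref{mtf}) below.

We need one integrability condition:
\begin{equation}\tag{H}\label{H}
\Pi\bigg(\zeta(X,t)>0,\ \ \int_0^t R(X(s))\,ds<\infty,\ \ \int_0^t (m_kR)(X(s))\,ds=\infty\bigg)=0.
\end{equation}
It holds, for instance, if $m_k$ is bounded along almost every path. It is left unstated in \cite{HR}, but it costs no generality: we show in Section \ref{examples} that the identity is false whenever (\ref{H}) fails.

\begin{lem}[Many-to-few \cite{HR}]\label{many_to_few}
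Assume (\ref{H}). For every $Y\geq0$ as in (\ref{Y}),
\begin{equation}\label{mtf}
\P_x\Bigg[\sum_{u\in N(t)^k}Y(u)\,\ind_{\{\zeta(X_{u_i},t)>0\ \forall i\}}\Bigg]=\Q^k_x[\,YW\,],
\end{equation}
where
\[W=\prod_{v\in\skel(t)}\frac{\zeta(X_v,\sigma_v)}{\zeta(X_v,\tau_v(t))}\exp\bigg(\int_{\sigma_v}^{\tau_v(t)}\alpha_{D(v)}(X_v(s))\,ds\bigg).\]
\end{lem}

\noindent
By linearity, the same holds for signed $Y$ whenever either side is finite for $|Y|$.

\section{Examples}\label{examples}

\noindent
\textbf{Example: the second moment of the Yule process}\\
We check (\ref{mtf}) on a case worked out in \cite{HR}. For the Yule process with $k=2$ and $\zeta\equiv1$ we have $\alpha_1=1$ and $\alpha_2=3$. The marks separate at an exponential time $T$ of rate $2$, and $W=e^{2t+T\wedge t}$. Taking $Y=1$ gives
\[\P\big[|N(t)|^2\big]=e^{-2t}e^{3t}+\int_0^t2e^{-2s}e^{2t+s}\,ds=2e^{2t}-e^t.\]

\vspace{2mm}

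\noindent
\textbf{Example: the condition (\ref{H}) is necessary}\\
Let $C$ be the set of paths appearing in (\ref{H}). Let $Y(u)=1$ if $u_1,\ldots,u_k$ are all equal to the first particle and its path lies in $C$, and let $Y(u)=0$ otherwise. The left-hand side of (\ref{mtf}) is $\Pi[e^{-\int_0^tR(X(s))ds};C]$, which is positive if $\Pi(C)>0$. The right-hand side is zero, since a particle branching at rate $m_kR$ cannot survive to time $t$ along a path in $C$.

\section{Labels, lives and their laws}\label{lives}
This section only translates the rules of Section \ref{setup} into formulas.

\subsection{Labels and lives}
Particles are labelled by the countable set $\Omega$ of finite words in the positive integers. The first particle is the empty word, and the children of $v$ are $v1,v2,\ldots$. We write $v\leq u$ if $v$ is a prefix of $u$, and then call $v$ an ancestor of $u$; thus $u$ is its own ancestor.

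The \emph{life} of a particle $v$ born before time $t$ is the triple $\ell_v=(r,f,a)$, where $r=\tau_v(t)$, $f$ is the path $X_v$ on $[0,r]$, and $a=A_v$ is the number of children. If $v\in N(t)$ we record $A_v=1$, purely as a convention; no child is born before time $t$. Labels that are not born get a dummy life. The $\sigma$-algebra $\F_t$ is generated by the lives.

\subsection{The law of one life}
Consider a particle born at time $s$, whose ancestors have traced the path $w$ on $[0,s]$. For $r\geq s$, let $\Pi^r_{s,w}$ be the law of the path on $[0,r]$ that copies $w$ and then continues as the Markov process. Abbreviate $\int_s^r g(f(q))\,dq$ to $\int_s^r g$, and put $y=f(r)$. If the particle is unmarked, its life $\ell=(r,f,a)$ has law
\begin{equation}\label{K}
K(d\ell)=\Pi^r_{s,w}(df)\;e^{-\int_s^rR}\times
\begin{cases}R(y)\,\mu^{(y)}(a)\,dr,& s<r<t,\\ 1,& r=t,\ a=1.\end{cases}
\end{equation}
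If it holds $j\geq1$ marks, and $\zeta(w,s)>0$, the law is
\begin{equation}\label{Kj}
K^j(d\ell)=\frac{\zeta(f,r)}{\zeta(f,s)}\,\Pi^r_{s,w}(df)\;e^{-\int_s^rm_jR}\times
\begin{cases}m_j(y)R(y)\,\mu_j^{(y)}(a)\,dr,& s<r<t,\\ 1,& r=t,\ a=1.\end{cases}
\end{equation}
We suppress $(s,w)$ from the notation. The first two factors in (\ref{Kj}) are the conditional law of the tilted motion given $w$, by the martingale property. (For given $s$ and $r$ this is true for almost every $w$, which is enough because birth and death times have densities.)

\subsection{The law of the system}
Under $\P_x$, each life is drawn from $K$, with $(s,w)$ taken from the end of the parent's life; the first particle starts from $(0,x)$. Under $\Q^k_x$ we use $K^j$ instead for a particle holding $j\geq1$ marks, and we distribute those marks among its children. The Ionescu-Tulcea theorem, which says that a sequence of probability kernels between measurable spaces determines a unique law on their product, turns these recipes into measures. Each draw depends only on the parent, so the lives may be drawn in any order in which parents precede their children.

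\section{Proof of the many-to-few lemma}\label{proof_sec}
Call a life \emph{$j$-good} if $\zeta(f,r)>0$ and $\int_s^rm_jR<\infty$. The factor that such a life contributes to $W$, when it carries $j$ marks, is
\[W_j(\ell)=\frac{\zeta(f,s)}{\zeta(f,r)}\,e^{\int_s^r\alpha_j}.\]

\begin{lem}[One life]\label{one_life}
Let $j\geq1$ and $\zeta(w,s)>0$. As measures on the set of lives with $a\geq1$,
\[W_j(\ell)\,a^{-j}\,K^j(d\ell)=\ind_{\{\ell\text{ is $j$-good}\}}\,K(d\ell).\]
\end{lem}

\begin{proof}
By (\ref{Kj}), $K^j$ charges only $j$-good lives. On these the ratios of $\zeta$ cancel, and
\[e^{\int_s^r\alpha_j}\,e^{-\int_s^rm_jR}=e^{-\int_s^rR},\qquad a^{-j}\,m_j(y)\,\mu_j^{(y)}(a)=\mu^{(y)}(a).\]
When $r=t$ we have $a^{-j}=1$. In both cases (\ref{Kj}) has become (\ref{K}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{many_to_few}]
Fix labels $u=(u_1,\ldots,u_k)\in\Omega^k$, and let $E=\{u\in N(t)^k\}$. We show that
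\begin{equation}\label{fixed}
\Q^k_x\big[Y(u)W;\ \psi_t=u\big]=\P_x\big[Y(u);\ E,\ \zeta(X_{u_i},t)>0\ \forall i\big].
\end{equation}
Summing over the countably many $u$ then gives (\ref{mtf}).

Put $d(v)=\#\{i:v\leq u_i\}$ and $S=\{v:d(v)\geq1\}$. The set $S$ is finite and deterministic, and we draw the lives $\boldsymbol\ell=(\ell_v)_{v\in S}$ first. The event $E$ depends only on $\boldsymbol\ell$, and forces $A_v\geq1$ for all $v\in S$. Under $\P_x$, the law of $\boldsymbol\ell$ on $E$ is
\[\ind_E\prod_{v\in S}K(d\ell_v),\]
where each kernel starts from the end of the parent's life.

Under $\Q^k_x$, we have $\psi_t=u$ exactly when $E$ occurs and, at every death in $S$, each mark $i$ present picks the one child that is an ancestor of $u_i$. If all earlier picks were right then $v$ holds $d(v)$ marks, and these all pick rightly with probability $A_v^{-d(v)}$. (A particle alive at time $t$ has no pick to make, and its factor is $1$.) So the law of $\boldsymbol\ell$ on $\{\psi_t=u\}$ is
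\[\ind_E\prod_{v\in S}A_v^{-d(v)}K^{d(v)}(d\ell_v).\]
On this event $\skel(t)=S$ and $W=\prod_{v\in S}W_{d(v)}(\ell_v)$. No particle outside $S$ is marked, so under both measures all remaining lives are drawn from $K$. Integrating them out replaces $Y(u)$ by the same function $h(\boldsymbol\ell)$ in both cases.

Now apply Lemma \ref{one_life} to each $v\in S$, parents first. Its hypothesis holds each time, because $\zeta$ starts at $1$ and is positive at the end of a good life. Writing $G$ for the event that $\ell_v$ is $d(v)$-good for every $v\in S$, we get
\begin{align*}
\Q^k_x\big[Y(u)W;\ \psi_t=u\big]&=\int_E h(\boldsymbol\ell)\prod_{v\in S}W_{d(v)}(\ell_v)\,A_v^{-d(v)}K^{d(v)}(d\ell_v)\\
&=\int_{E\cap G}h(\boldsymbol\ell)\prod_{v\in S}K(d\ell_v)\;=\;\P_x\big[Y(u);\ E\cap G\big].
\end{align*}

It remains to check that, on $E$, the events $G$ and $\{\zeta(X_{u_i},t)>0\ \forall i\}$ agree $\P_x$-almost surely. The first implies the second by definition. For the converse, fix $i$ and let $r_1<\dots<r_n$ be the death times of the strict ancestors of $u_i$. Multiply (\ref{K}) along this line and sum over the numbers of children. For fixed $r_1,\ldots,r_n$ the laws of the successive pieces of path compose to $\Pi$, by the Markov property. Hence, on $\{u_i\in N(t)\}$, the law of $(X_{u_i},r_1,\ldots,r_n)$ is at most
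\begin{equation}\label{line}
\Pi(df)\;e^{-\int_0^tR}\;\prod_{l=1}^nR(f(r_l))\,dr_l.
\end{equation}
Almost everywhere for this measure, $\zeta(f,t)>0$ implies two things. First, $\int_0^tm_kR<\infty$, by (\ref{H}). Second, $\zeta(f,r_l)>0$ for every $l$, by Fubini's theorem, since for each fixed $r\leq t$
\[\Pi\big[\zeta(X,t);\ \zeta(X,r)=0\big]=\Pi\big[\zeta(X,r);\ \zeta(X,r)=0\big]=0.\]
As $m_{d(v)}\leq m_k$, every ancestor $v$ of $u_i$ then has a $d(v)$-good life. This proves (\ref{fixed}).
\end{proof}

\section{Multiple spines as a change of measure}\label{change}
Harris and Roberts describe $\Q^k_x$ by the rules of Section \ref{setup}, and also construct it by a Radon--Nikodym derivative. We finish by showing that Lemma \ref{many_to_few} covers both readings.

Let $\P^k_x$ be the law of the marked system in which the marks choose children uniformly but have no effect on motion or branching. The measure constructed in \cite{HR} is $\hat\Q=\tilde\zeta\cdot\P^k_x$ on $\F^k_t$, where
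\[\tilde\zeta=\ind_{\{\psi^i_t\in N(t),\ \zeta(X_{\psi^i_t},t)>0\ \forall i\}}\;\frac1W\prod_{v\in\skel(t)\setminus N(t)}A_v^{D(v)}.\]
Let $B$ be the event that $\psi_t\in N(t)^k$ and $W>0$.

\begin{cor}
Assume (\ref{H}). Then $\hat\Q[Y]=\Q^k_x[Y;B]$ for every $\F^k_t$-measurable $Y\geq0$.
\end{cor}

\begin{proof}
Under $\P^k_x$, given $\F_t$, the marks sit on $u\in N(t)^k$ with probability $\prod_{v\in S}A_v^{-d(v)}$. This cancels the last product in $\tilde\zeta$. Writing $W(u)=\prod_{v\in S}W_{d(v)}(\ell_v)$, we obtain
\[\hat\Q[Y]=\P_x\Bigg[\sum_{u\in N(t)^k}\frac{Y(u)}{W(u)}\,\ind_{\{\zeta(X_{u_i},t)>0\ \forall i\}}\Bigg].\]
For each $u$ counted here, almost surely $G$ holds and, by (\ref{line}), $R$ is integrable along every $X_{u_i}$. So $0<W(u)<\infty$. Now apply Lemma \ref{many_to_few} to $Y\ind_B/W$.
\end{proof}

Since $YW$ vanishes off $B$, the right-hand side of (\ref{mtf}) is unchanged if $\Q^k_x$ is replaced by $\hat\Q$. The second example of Section \ref{examples} also applies to $\hat\Q$, because $\tilde\zeta=0$ on the event used there. Finally, whenever $\hat\Q$ is a probability measure, as it is in \cite{HR}, the corollary forces $\Q^k_x(B)=1$, and the two measures coincide on $\F^k_t$.

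\end{document}
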